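\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Coherence over doubly exponential times\\ in fiber arrays of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discrete nonlinear Schr\"odinger equation with the Laplacian of a finite weighted graph. For every connected graph with $n$ nodes and almost every choice of couplings, we prove that all solutions of small power $M$ keep the energy of each eigenmode constant, up to $O(M^2)$, for times $\exp\exp(M^{-\theta})$, where $\theta<1/(n-1)$ is arbitrary. Exponentially long stability holds for all couplings outside an algebraic hypersurface, with no Diophantine condition. The main step is to show that the Birkhoff normal form, which need not be quasi-convex, is steep in the sense of Nekhoroshev. We deduce this from its poles at infinitely many resonances. An example shows that distinct eigenvalues alone do not prevent energy transfer.
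\end{abstract}

\section{Introduction}

How long a network of nonlinear oscillators remembers its initial distribution of energy is a question that goes back to Fermi, Pasta, Ulam and Tsingou. It has a practical form in optics. The beams of an array of fibers combine efficiently only while the power stays in the in-phase mode, and this is hard to achieve in large arrays \cite{fridman}.

Aceves and Caputo \cite{ac} modeled an irregularly coupled array by
$$ i\dot u=Gu+|u|^2u, $$
where $G$ is a graph Laplacian. Using a rotating wave approximation, they argued that the eigenmodes of $G$ exchange no energy when the eigenvalues are distinct. For a solution of power $M$, such an approximation controls times of order $1/M$. It also needs more than distinct eigenvalues, as we show in section 6. Later work on networks has treated the continuation of single modes in the nonlinear wave equation \cite{ckkp}, and the linear spectrum for generic weights \cite{ppp,pm}.

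Two general theories give longer times near an elliptic equilibrium.

\noindent (i) Birkhoff normal forms give exponentially long stability if the frequencies are Diophantine \cite{gdfgs}.

\noindent (ii) Nekhoroshev's theory \cite{nek} gives exponentially long stability under finitely many nonresonance conditions, if the normal form is convex \cite{fgb,nie98,pos} or, more generally, steep \cite{bfn}.

Morbidelli and Giorgilli \cite{mg} observed, for invariant tori, that the two mechanisms together yield doubly exponential times. The strongest general result for equilibria that we know is due to Bounemoura, Fayad and Niederman \cite{bfn}. It gives such times at a Diophantine equilibrium when the Taylor coefficients of the Hamiltonian up to degree $n^2+4$ are generic. This does not decide the question for a fiber array, where the nonlinearity is prescribed and there may be only $n-1$ couplings to vary. Convexity can fail already for four fibers. Explicit criteria for steepness exist \cite{bar1,bar2}, but they call for Taylor coefficients whose order grows with the dimension. For chains of arbitrary length, studies such as \cite{rink,hk} compute the normal form to order four.

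Our main result is that the normal form of the graph equation is steep for every connected graph with at least three nodes and all weights outside an algebraic hypersurface. Doubly exponential stability follows for almost all weights and all small initial data. To our knowledge neither statement was known. The proof does not compute the normal form. We show that a failure of steepness would force infinitely many of its small divisors to cancel, and then that they do not cancel. This use of infinitely many resonances is inspired by Poincar\'e's non-integrability argument \cite{poincare}. The link between steepness and isolated critical points is due to Ilyashenko \cite{ily} and Niederman \cite{nie06}. The passage from steepness to stability follows \cite{mg,bfn}.

Section 2 sets up the model and states the results. Section 3 produces the resonances, section 4 proves steepness and section 5 derives the stability times. Two small arrays and the coherence factor are examined in section 6, and section 7 concludes.

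\section{The model}

Let $\Gamma$ be a connected graph with $n\ge2$ nodes, edge set $E$ and weights $w\in\R^E$. We consider
\begin{equation}\label{nls}
i\dot u_j=(Gu)_j+f(|u_j|^2)u_j,\qquad (Gu)_j=\sum_{l\sim j}w_{jl}(u_l-u_j),
\end{equation}
where $f$ is real analytic near $0$, with $f(0)=0$ and $f'(0)=1$. This includes the Kerr law $f(x)=x$ and saturable laws. Since weights of both signs are allowed, conjugation and scaling reduce any $f'(0)\neq0$ to this case. The power $M=\sum_j|u_j|^2$ is conserved.

Let $z_0,\dots,z_{n-1}$ be orthonormal eigenvectors of $G$, with eigenvalues $\lambda_k$, where $z_0$ is constant and $\lambda_0=0$. Write $u=\sum_k\gamma_kz_k$. The mode energies are $I_k=\gamma_k\bar\gamma_k$. Equation (\ref{nls}) becomes $i\dot\gamma_k=\partial H/\partial\bar\gamma_k$, with
$$ H=\lambda\cdot I+\sum_j\int_0^{|u_j|^2}f(x)\,dx .$$
Put $\LL=\{\nu\in\Z^n:\sum_k\nu_k=0\}$ and $|\nu|=\sum_k|\nu_k|$. A \emph{resonance of order} $|\nu|$ is a relation $\nu\cdot\lambda=0$ with $0\ne\nu\in\LL$.

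\begin{theorem}\label{main}
For every $\Gamma$ and $f$ as above there is a nonzero real polynomial $F(w)$ with the following property. Let $F(w)\ne0$. In each of the two cases below there are $C,M_0>0$ such that every solution of (\ref{nls}) with $0<M\le M_0$ satisfies
\begin{equation}\label{stab}
\max_k|I_k(t)-I_k(0)|\le CM^2\qquad\text{for }|t|\le T(M).
\end{equation}
\begin{enumerate}
\item[(i)] Let $\sigma>0$, and suppose that there is no resonance of order at most $2K$, where $K$ depends only on $\Gamma$ and $\sigma$. Then $T(M)=\exp(M^{-\sigma})$. These conditions exclude only an algebraic hypersurface, and $C,M_0$ are locally uniform in $w$ on its complement.
\item[(ii)] Suppose that $|\nu\cdot\lambda|\ge c_*|\nu|^{-\tau}$ for some $c_*,\tau>0$ and all $0\neq\nu\in\LL$. Then $T(M)=\exp\exp(c_0M^{-1/(\tau+1)})$ for some $c_0>0$.
\end{enumerate}
For Lebesgue almost every $w$ and every $0<\theta<1/(n-1)$, estimate (\ref{stab}) holds with $T(M)=\exp\exp(M^{-\theta})$.
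\end{theorem}

We recall the construction of the normal form. Treat $\gamma,\bar\gamma$ as independent variables and set
$$\{g,g'\}=\sum_k\left(\partial_{\gamma_k}g\,\partial_{\bar\gamma_k}g'-\partial_{\bar\gamma_k}g\,\partial_{\gamma_k}g'\right).$$
Every monomial $\gamma^\alpha\bar\gamma^\beta$ of $H$ has $\alpha-\beta\in\LL$. If $(\alpha-\beta)\cdot\lambda\ne0$, the monomial is removed by the Lie transform $\exp\{\chi,\cdot\}$ with $\chi=-\gamma^\alpha\bar\gamma^\beta/((\alpha-\beta)\cdot\lambda)$. We remove these terms one degree at a time. The Hamiltonian stays symmetric under $\gamma\leftrightarrow\bar\gamma$, and the generators are antisymmetric. For real weights the transformations are real Hamiltonian flows that preserve $M$.

Without resonances of order at most $2K$, we obtain the Birkhoff normal form
$$\lambda\cdot I+h_2(I)+\dots+h_K(I)+O(|\gamma|^{2K+2}).$$
Here $h_m$ is homogeneous of degree $m$ and does not depend on how the normalization is carried out. In particular
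\begin{equation}\label{h2}
h_2(I)=\sum_j\Big[\Big(\sum_kz_k(j)^2I_k\Big)^2-\frac12\sum_kz_k(j)^4I_k^2\Big].
\end{equation}

For a series $g\in\C[[x_1,\dots,x_d]]$ without terms of degree less than two, let $(\partial g)$ be the ideal of its partial derivatives. The Milnor number $\mu(g)=\dim\C[[x]]/(\partial g)$ is finite exactly when the critical point $0$ is isolated. We prove steepness in the following form.

\begin{theorem}\label{steep}
Let $n\ge3$. There are an integer $N$, depending only on $\Gamma$, and a nonzero real polynomial $F(w)$ with the following property. If $w\in\R^E$ and $F(w)\ne0$, there is no resonance of order at most $4N+4$, and $P_w=h_2+\dots+h_{2N+2}$ satisfies
$$\mu(P_w|_\Lambda)\le N\quad\text{for every nonzero linear subspace }\Lambda\subset\C^n .$$
\end{theorem}

\section{Resonances of high order on a tree}

In this section $\Gamma$ is a tree, $n\geq3$ and $f(x)=x$. We allow complex weights, and the dot product is always bilinear.

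\subsection{The spectrum}

Let $q_w(x)=\det(x-G)/x$. Fix real weights $w^*$ that are algebraically independent over $\Q$, with eigenvalues $\lambda^*_k$ and real orthonormal eigenvectors $z^*_k$.

\begin{lemma}\label{tree}
(a) The map from $w\in\C^{n-1}$ to the $n-1$ non-leading coefficients of $q_w$ is open. The numbers $\lambda_1^*,\dots,\lambda^*_{n-1}$ are algebraically independent.

(b) Let $B\subset\C$ be a finitely generated $\Q$-algebra containing $w^*$ and $\lambda^*$. There is a nonzero polynomial $D$ with the following property. For any complex $w$ and any numbering $\lambda_1,\dots,\lambda_{n-1}$ of the roots of $q_w$ with $D(\lambda)\ne0$, some homomorphism $\varphi:B\to\C$ sends $(w^*,\lambda^*)$ to $(w,\lambda)$.
\end{lemma}

\begin{proof}
(a) By the matrix-tree theorem, $q_w(0)=\pm n\prod_ew_e$. Applying this to a component of the forest of nonzero edges shows that $G$ is nilpotent only for $w=0$. The coefficient map is weighted homogeneous, so it is proper. Its fibers are therefore finite, and a holomorphic map with finite fibers between spaces of equal dimension is open.

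Suppose the $\lambda_k^*$ satisfied a nonzero rational polynomial relation. The product of its permutations would be a nonzero relation among the coefficients of $q_{w^*}$. It would then hold for all $w$, contradicting openness.

(b) We first show by induction that $q_w$ has Galois group $S_{n-1}$ over $\Q(w)$. This is trivial for two nodes. Setting the weight of a pendant edge to zero turns $q_w$ into $x$ times the polynomial of a smaller tree, which is separable. By the specialization theorem \cite[Ch.~VII, \S2]{lang}, the group contains the full stabilizer $S_{n-2}$ of one root. It remains to show that this root is not in $\Q(w)$.

If it were, it would be a polynomial dividing $\prod_ew_e$ and bounded by a multiple of $|w|$. It would thus equal $\rho w_e$ for an edge $e$ and a constant $\rho\ne0$. Set all weights to zero except those of $e$ and an adjacent edge $e'$. Then $\rho w_e$ is a root of
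\begin{equation}\label{path}
x^2+2(w_e+w_{e'})x+3w_ew_{e'} .
\end{equation}
This requires both $\rho=-2$ and $\rho=-3/2$. Hence the group is $S_{n-1}$.

The ring $B_0=\Q[w^*,\lambda^*]$ is integral over $\Q[w^*]$, so $w^*\mapsto w$ extends to $B_0$. After composing with a Galois automorphism, the extension gives the prescribed numbering. By \cite[Prop.~5.23]{am}, there is $0\ne b_0\in B_0$ such that every homomorphism $B_0\to\C$ not killing $b_0$ extends to $B$. By (a), $b_0$ is algebraic over $\Q(\lambda^*)$. It therefore divides in $B_0$ a nonzero polynomial $D(\lambda^*)$.
\end{proof}

\subsection{The pole at a resonance}

Take distinct modes $a,b,c$ and an integer $p\ge2$. With $e_k$ the standard basis vectors, set
$$\nu=(p+1)e_a-pe_b-e_c,\qquad J=\gamma_a^{p+1}\bar\gamma_b^{\,p}\bar\gamma_c,\qquad \Delta=\lambda_a-\lambda_b .$$
The resonance $\nu\cdot\lambda=0$ reads $\lambda_c=\lambda_a+p\Delta$. It says that a sideband generated by the modes $a$ and $b$ falls on the mode $c$.

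Suppose that all resonances belong to $\Z\nu$. Remove only the monomials with $\alpha-\beta\notin\Z\nu$, which never requires division by $\nu\cdot\lambda$. Since $J^2$ has degree $4p+4$, the result through degree $4p+2$ is
\begin{equation}\label{partial}
\lambda\cdot I+Z_2(I)+\dots+Z_{2p+1}(I)+(\kappa+O(I))(J+\bar J).
\end{equation}
Its nonlinear coefficients are universal polynomials over $\Q$ in the entries of the $z_k$ and in the numbers $1/(\nu'\cdot\lambda)$, $\nu'\in\LL\setminus\Z\nu$.

If $\nu\cdot\lambda\ne0$, we finish the normalization with generators $\rho(I)(J-\bar J)$. The first is $\chi=-\kappa(J-\bar J)/(\nu\cdot\lambda)$. The bracket of such a generator with a function of $I$ has the form $\tilde\rho(I)(J+\bar J)$. Its bracket with a term of this last form has degree at least $4p+2$, with equality only for constant $\rho,\tilde\rho$. So the only new function of $I$ through degree $4p+2$ is $\frac12\{\chi,\kappa(J+\bar J)\}$. Therefore
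\begin{equation}\label{pole}
h_m=Z_m\quad(m\le2p),\qquad h_{2p+1}=Z_{2p+1}-\frac{\kappa^2}{\nu\cdot\lambda}\,S_p,
\end{equation}
where
\begin{equation}\label{Sp}
S_p(I)=\{J,\bar J\}=I_a^pI_b^{p-1}\left[(p+1)^2I_bI_c-p^2I_aI_c-I_aI_b\right].
\end{equation}

To see whether the pole is present, we need to know whether $\kappa\ne0$ on the resonance. Consider vector series $U=\sum U_rs^r$ and $V=\sum V_rs^r$, with $U_0=z_a$ and $V_0=z_b$, and the equations
\begin{equation}\label{UV}
(\lambda_a+\Delta s\partial_s-G)U=sU^2V,\qquad(\lambda_b-\Delta s\partial_s-G)V=sUV^2 .
\end{equation}
Products are taken node by node. If $\lambda_a+r\Delta-G$ and $\lambda_b-r\Delta-G$ are invertible for $1\le r<p$, these equations determine $U_r,V_r$ for $r<p$. We then define
$$\Theta_p=z_c\cdot[U^2V]_{p-1},$$
where $[\ ]_r$ is the coefficient of $s^r$. Rescaling the three eigenvectors multiplies $\Theta_p$ by a nonzero number.

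\begin{lemma}\label{kappa}
If $\{\nu'\in\LL:\nu'\cdot\lambda=0\}=\Z\nu$ and $\Theta_p\ne0$, then $\kappa\ne0$.
\end{lemma}

\begin{proof}
Suppose $\kappa=0$. Then (\ref{partial}) depends only on $I$ through degree $2p+2$. In the normalized variables take $\gamma_a\propto e^{-i\lambda_at}$ and $\bar\gamma_b\propto e^{i\lambda_bt}$, and set all other variables, including $\bar\gamma_a$ and $\gamma_b$, to zero. All $I_k$ vanish, so this solves the complexified equations through degree $2p+1$ in $(\gamma_a,\bar\gamma_b)$.

The normalizing map commutes with the phase rotation. In the original variables the solution therefore has the form $u=\gamma_aU(s)$, $\bar u=\bar\gamma_bV(s)$, with $s=\gamma_a\bar\gamma_b$. It satisfies (\ref{UV}) through order $s^p$. At that order $(\lambda_c-G)U_p=[U^2V]_{p-1}$, and the product with $z_c$ gives $\Theta_p=0$.
\end{proof}

\subsection{Three fibers modulo a prime}

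The number $\Theta_p$ is a long sum with no evident sign. When $p$ is prime we can control it modulo $p$, because the third fiber then decouples.

\begin{lemma}\label{prime}
Let $p\ge5$ be prime, and let $(\lambda_a,\lambda_b,\lambda_c)$ be $(0,-1,p)$ or $(-p,-p-1,0)$. There are complex weights on the path with three nodes which have this spectrum and satisfy $\Theta_p\ne0$.
\end{lemma}

\begin{proof}
We work in the $p$-adic integers $\Z_p$, and $\equiv$ means congruence modulo $p$. In both cases $\Delta=1$ and $\lambda_a\equiv0$. The two nonzero eigenvalues have sum $\equiv-1$, and their product is divisible by $p$ exactly once. By (\ref{path}) and Hensel's lemma, the spectrum is realized by weights
$$w_{12}\equiv\tfrac12,\qquad w_{23}=p\eta,\qquad\eta\in\Z_p^\times .$$
These are algebraic numbers, so it suffices to show that $\Theta_p\ne0$ in $\Q_p$.

An eigenvalue $\lambda\ne0$ has the eigenvector $(1,1+\lambda/w_{12},-2-\lambda/w_{12})$. We can thus take
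$$z_a\equiv(1,1,\alpha),\quad z_b\equiv(1,-1,0),\quad z_c\equiv(1,1,\alpha'),\qquad\{\alpha,\alpha'\}=\{1,-2\}.$$
These vectors are orthogonal and their squares are units, so they form a basis of $\Z_p^3$.

Let $G^0\equiv G$ be the Laplacian with weights $(\frac12,0)$. Direct substitution shows that (\ref{UV}), with $(G,\lambda_a,\lambda_b)$ replaced by $(G^0,0,-1)$, has the exact solution
$$U^0=\Big(\frac1{1-s/2},\ \frac1{1+s/2},\ \alpha\Big),\qquad V^0=\Big(\frac1{1+s/2},\ \frac{-1}{1-s/2},\ 0\Big).$$
Its coefficients lie in $\Z_p$.

In the basis $z_a,z_b,z_c$, the matrices to be inverted for $U_r$ and $V_r$ are respectively
$${\rm diag}(r,\ r+1,\ r-p),\qquad-{\rm diag}(r+1,\ r,\ r+1+p).$$
For $1\le r\le p-2$ all their diagonal entries are units. By induction, $U_r$ and $V_r$ are integral and congruent to $U_r^0$ and $V_r^0$ in this range. For $r=p-1$ put
$$X=U_{p-1}-U^0_{p-1},\qquad Y=V_{p-1}-V^0_{p-1}.$$
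Subtracting the two recursions gives
$${\rm diag}(p-1,p,-1)X\equiv0,\qquad{\rm diag}(p,p-1,2p)Y\equiv0.$$
Hence $X$ and $Y$ are integral, with $X\equiv xz_b$ and $Y\equiv yz_a+y'z_c$ for some $x,y,y'\in\Z_p$.

Equations (\ref{UV}) imply that $s\partial_s$ annihilates the power and the energy,
$$s\,U\cdot V\qquad\text{and}\qquad s\,V\cdot GU+\tfrac12s^2\,U^2\cdot V^2 .$$
Both therefore vanish identically for $(G^0,U^0,V^0)$. They vanish through order $s^p$ for $(G,U,V)$, since (\ref{UV}) holds through order $s^{p-1}$. Comparing the coefficients of $s^p$ gives
$$z_b\cdot X+z_a\cdot Y\equiv0,\qquad z_b\cdot GX+Y\cdot Gz_a\equiv0 .$$
The second relation is $-2x\equiv0$, and the first then gives $y\equiv0$. So $X\equiv0$ and $Y\equiv y'z_c$.

The equation for $V_{p-1}$ at the third node is
$$(\lambda_a-p+p\eta)V_{p-1}(3)-p\eta V_{p-1}(2)=[UV^2]_{p-2}(3).$$
Its right side is divisible by $p^2$, because $V_r(3)\equiv0$ for $r\le p-2$. If $y'\equiv0$, then $V_{p-1}(3)\equiv0$ and $V_{p-1}(2)\equiv-2^{1-p}$, so the left side is not divisible by $p^2$. Thus $y'$ is a unit.

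Finally, $z_c\cdot[(U^0)^2V^0]_{p-1}=z_c\cdot(p-G^0)U^0_p\equiv0$, since $G^0z_c\equiv0$. Hence
$$\Theta_p\equiv z_c\cdot(2z_az_bX+z_a^2Y)\equiv(2+\alpha^2\alpha'^2)\,y'=6y'\not\equiv0 .\qedhere$$
\end{proof}

\begin{lemma}\label{many}
Let $a,b,c$ be distinct mode labels with $a=0$ or $c=0$, and let $D(\lambda_1,\dots,\lambda_{n-1})$ be a nonzero polynomial. For every sufficiently large prime $p$ there are complex weights on the tree, and a numbering of the roots of $q_w$, such that
$$D(\lambda)\ne0,\qquad\{\nu'\in\LL:\nu'\cdot\lambda=0\}=\Z\nu,\qquad\kappa\ne0 .$$
\end{lemma}

\begin{proof}
Put the weights of Lemma \ref{prime} on two adjacent edges and zero elsewhere, using the first triple if $a=0$ and the second if $c=0$. Call this point $w^0$ and its spectrum $\lambda^0$.

The two nonzero eigenvalues are simple. They and their eigenvectors continue holomorphically near $w^0$, while $z_0$ stays constant. The additional eigenvalues at $w^0$ are all zero, which is already an eigenvalue of the path. So the matrices defining $\Theta_p$ are invertible, and $\Theta_p$ is holomorphic near $w^0$. At $w^0$ the series $V$ vanishes on the isolated nodes. Thus $\Theta_p(w^0)\neq0$ by Lemma \ref{prime}.

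The linear forms $\nu\cdot\lambda$ for different $p$ are not proportional. For large $p$, therefore, $D$ does not vanish identically on the hyperplane $\nu\cdot\lambda=0$. Neither does $\nu'\cdot\lambda$ for $\nu'\in\LL\setminus\Z\nu$. Choose $\lambda$ in this hyperplane, close to $\lambda^0$ and outside these countably many zero sets. By Lemma \ref{tree}(a), it is the spectrum of weights close to $w^0$. There $\Theta_p\ne0$, and Lemma \ref{kappa} applies.
\end{proof}

\section{Steepness of the normal form}

\subsection{A consequence of a non-isolated critical point}

The next lemma says that along a curve of critical points, each new term of a series is expressed through the earlier terms, with no new denominators.

\begin{lemma}\label{curve}
Let $g=\sum_{m\ge2}g_m\in\C[[x_1,\dots,x_d]]$, with $g_m$ homogeneous of degree $m$, and suppose $\mu(g)=\infty$. There are $0\ne\xi\in\C^d$ and a finitely generated $\Q$-algebra $B\subset\C$ such that $g_2(\xi)=0$ and, for all large $m$,
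$$g_m(\xi)\in B[\text{coefficients of }g_2,\dots,g_{m-1}].$$
\end{lemma}

\begin{proof}
For $d=1$ we have $g=0$, so let $d\ge2$. Add linear forms to $(\partial g)$ until the quotient has dimension one. Let $\mathfrak q$ be a minimal prime of the resulting ideal with $\dim\C[[x]]/\mathfrak q=1$. Normalizing this quotient gives a nonzero formal curve $\zeta(t)$, with $\zeta(0)=0$ and $\mathfrak q=\{\psi:\psi(\zeta)=0\}$. After permuting the coordinates and changing the parameter,
$$\zeta(t)=(t^q,y(t))=\xi t^q+O(t^{q+1}),\qquad\xi\ne0 .$$
Since $\nabla g(\zeta)=0$, we have $g(\zeta)=0$, and so $g_2(\xi)=0$.

We first find nondegenerate equations for $\zeta$. Let $\mathcal A$ be the $\C$-algebra generated by the $x_i$ and the partial derivatives of $g$ of all orders. It is closed under differentiation. Let $\mathfrak p=\mathcal A\cap\mathfrak q$, and let $\mathfrak a$ be the ideal of $\C[[x]]$ generated by $\mathfrak p$. It contains $(\partial g)$ and the added linear forms, so $\mathfrak q$ is minimal over $\mathfrak a$.

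The covectors $\nabla\psi(\zeta)$, $\psi\in\mathfrak p$, have entries in the domain $\mathcal A/\mathfrak p$. Their common kernel over $\C((t))$ is therefore spanned by vectors $X(\zeta)$ with $X\in\mathcal A^d$. Viewed as a derivation, such an $X$ preserves $\mathfrak p$, and hence $\mathfrak a$. It also preserves $\mathfrak q$, by a classical argument (see \cite{seid}). Indeed, for $\psi\in\mathfrak q$ there are $\psi_0\notin\mathfrak q$ and $l\ge1$ with $\psi_0\psi^l\in\mathfrak a$. Applying $X^l$ gives $l!\,\psi_0(X\psi)^l\in\mathfrak q$, so $X\psi\in\mathfrak q$.

Each $y_i(t)$ has a separable minimal polynomial over $\C[[t^q]]$. These polynomials give $d-1$ elements of $\mathfrak q$ with independent gradients along $\zeta$. Hence $X(\zeta)$ is proportional to $\zeta'$, and the common kernel is the line spanned by $\zeta'$. The first component of $\zeta'$ is nonzero. So there is $\Psi\in\mathfrak p^{d-1}$ with
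$$\det\partial_y\Psi(\zeta)=D_0t^e+O(t^{e+1}),\qquad D_0\ne0,$$
for some integer $e\geq0$.

Put $W={\rm adj}(\partial_y\Psi)\Psi$. It is a polynomial in $x$ and in the derivatives of $g$ up to some order $d_0$. Let $\zeta^{<j}$ be the truncation of $\zeta$ to degrees less than $j$. For $j>\max(e,q)$, Taylor's formula applied to $\Psi(\zeta)=0$ gives
$$0=W(\zeta^{<j})+\det\partial_y\Psi(\zeta^{<j})\,(y-y^{<j})+O(t^{2j}).$$
Taking the coefficient of $t^{j+e}$, we get $D_0[y]_j=-[W(\zeta^{<j})]_{j+e}$. The right side involves $g_i$ only when $q(i-d_0)\le j+e$.

Let $B$ be generated by $1/D_0$, the constants in the polynomial expression of $W$, and the entries of $[y]_j$ for $j\le\max(e,q)$. By induction, the entries of $[y]_j$ lie in
\begin{equation}\label{ring}
B[\text{coefficients of }g_i,\ i\le d_0+(j+e)/q].
\end{equation}

Now take $j=\lfloor qm/2\rfloor+1$. Both $g$ and $\nabla g$ vanish on $\zeta$, so $g(\zeta^{<j})=O(t^{2j})$, and its coefficient of $t^{qm}$ is zero. That coefficient is $g_m(\xi)$ plus an integer polynomial in the coefficients of $g_2,\dots,g_{m-1}$ and of $\zeta^{<j}$. By (\ref{ring}), the latter involve only $g_i$ with $i\le d_0+e/q+m/2$. This bound is less than $m$ for large $m$.
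\end{proof}

\subsection{Proof of Theorem \ref{steep}}

\emph{Step 1: a tree with the Kerr law.} Take a spanning tree of $\Gamma$, with the weights $w^*$ and $f(x)=x$. By Lemma \ref{tree}(a) there are no resonances, so the formal series $h=\sum_{m\ge2}h_m$ is defined. We claim that $\mu(h|_\Lambda)<\infty$ for every nonzero subspace $\Lambda\subset\C^n$.

Suppose not. Apply Lemma \ref{curve} to $h|_\Lambda$, and adjoin to $B$ the entries of the basis used for $\Lambda$. We get $0\ne\xi\in\C^n$ with $h_2(\xi)=0$ and
\begin{equation}\label{nonew}
h_m(\xi)\in B[\text{coefficients of }h_2,\dots,h_{m-1}]\qquad\text{for all large }m .
\end{equation}
For distinct $a,b,c$ with $a=0$ or $c=0$, define
$$Q_{abc}=\xi_a\xi_b\left[(\lambda^*_c-\lambda^*_b)^2\xi_b\xi_c-(\lambda^*_c-\lambda^*_a)^2\xi_a\xi_c-(\lambda^*_a-\lambda^*_b)^2\xi_a\xi_b\right].$$
We show that all these numbers vanish.

If $Q_{abc}\ne0$, enlarge $B$ to contain $1/Q_{abc}$ and the entries of $\xi,w^*,\lambda^*,z^*$. Let $D$ be given by Lemma \ref{tree}(b). Take a large prime $p$, the weights of Lemma \ref{many}, and the corresponding homomorphism $\varphi:B\to\C$. It extends to the ring
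$$\mathcal O=\{x/y:\ x,y\in B,\ \varphi(y)\ne0\}.$$
The numbers $\nu'\cdot\lambda^*$, $\nu'\in\LL\setminus\Z\nu$, are units of $\mathcal O$. So the coefficients of (\ref{partial}) at $w^*$ lie in $\mathcal O$. The vectors $\varphi(z_k^*)$ form an orthonormal eigenbasis at the resonant weights, and $\varphi$ maps these coefficients to the ones computed there. In particular $\varphi(\kappa)\ne0$.

By (\ref{pole}), the coefficients of $h_2,\dots,h_{2p}$ lie in $\mathcal O$. By (\ref{nonew}), so does $h_{2p+1}(\xi)$. Using (\ref{pole}) again,
$$\kappa^2S_p(\xi)\in(\nu\cdot\lambda^*)\,\mathcal O,\qquad\text{hence}\qquad\varphi(S_p(\xi))=0 .$$
On the other hand, $\lambda_c-\lambda_a=p\Delta$ and $\lambda_c-\lambda_b=(p+1)\Delta$ at the resonant weights. Thus (\ref{Sp}) gives
$$\Delta^2\varphi(S_p(\xi))=\varphi\big(\xi_a^{p-1}\xi_b^{p-2}Q_{abc}\big).$$
This is nonzero, because $Q_{abc}$ and its factors $\xi_a,\xi_b$ are units of $B$. The contradiction proves $Q_{abc}=0$.

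For distinct $a,b\ge1$ we now have
$$0=Q_{ab0}+Q_{ba0}=-2(\lambda_a^*-\lambda_b^*)^2\xi_a^2\xi_b^2 .$$
So at most one $\xi_b$ with $b\ge1$ is nonzero. If there is one, choose $c\ne0,b$. Then $0=Q_{0bc}=-(\lambda_b^*\xi_0\xi_b)^2$, and so $\xi_0=0$. In all cases $\xi$ has exactly one nonzero entry $\xi_k$. By (\ref{h2}),
$$h_2(\xi)=\tfrac12\xi_k^2\sum_jz_k^*(j)^4\ne0,$$
since $z_k^*$ is real. This contradicts $h_2(\xi)=0$ and proves the claim.

\medskip
\emph{Step 2: a uniform bound.} Let $\mathfrak m$ be the maximal ideal of $\C[[x]]$. Then
\begin{equation}\label{jet}
\mu(g)\le N\quad\Longleftrightarrow\quad\dim\C[[x]]/\big((\partial g)+\mathfrak m^{N+1}\big)\le N .
\end{equation}
Indeed, if the right side holds, the codimensions of $(\partial g)+\mathfrak m^j$, $1\le j\le N+1$, lie between $1$ and $N$. Two consecutive ones agree, and Nakayama's lemma gives $\mathfrak m^j\subset(\partial g)$ for some $j\le N$. The converse is clear.

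By (\ref{jet}), $\mu(g)>N$ is a closed algebraic condition on the terms of $g$ of degree at most $N+1$. The sets $\{\Lambda:\mu(h|_\Lambda)>N\}$ thus form a decreasing sequence of algebraic subsets of each Grassmannian. Their intersection is empty by Step 1. By the Noetherian property they are all empty for some $N$, which we fix.

Let $\mathcal B$ be the set of complex polynomials $P$ in $n$ variables, with terms of degrees $2,\dots,2N+2$, such that $\mu(P|_\Lambda)>N$ for some $\Lambda\neq0$. Grassmannians are projective, so $\mathcal B$ is a closed algebraic set. It is invariant under permutations of the variables, dilations and multiplication by nonzero constants. The polynomial $P_{w^*}$ of Step 1 is not in $\mathcal B$.

\medskip
\emph{Step 3: general $\Gamma$ and $f$.} Extend $w^*$ by zero to the other edges of $\Gamma$. At the weights $\epsilon w^*$, the Hamiltonian $\epsilon^{-2}H(\sqrt\epsilon\,\gamma)$ tends coefficientwise to that of Step 1 as $\epsilon\to0$. So $\epsilon^{-2}P_{\epsilon w^*}(\epsilon I)$ tends to a point outside $\mathcal B$. Hence $P_{w^1}\notin\mathcal B$ for $w^1=\epsilon w^*$ with small $\epsilon>0$.

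The coefficients of $P_w$ are polynomials in the entries of the $z_k$ and in $1/(\nu\cdot\lambda)$, $0<|\nu|\le4N+4$. They are unchanged by each sign change $z_k\to-z_k$. They can therefore be written in terms of these inverse divisors and the projectors
$$z_kz_k^T=\prod_{l\ne k}\frac{G-\lambda_l}{\lambda_k-\lambda_l}.$$

Choose a polynomial that vanishes on $\mathcal B$ but at none of the finitely many relabelings of $P_{w^1}$. Evaluate it at $P_w$, and multiply by a high power of the product of the divisors $\nu\cdot\lambda$, $0<|\nu|\le 4N+4$. We obtain a polynomial in $(w,\lambda)$ divisible by all these divisors. Its product over the permutations of $\lambda_1,\dots,\lambda_{n-1}$ is a polynomial $F_1(w)$ with $F_1(w^1)\ne0$. The real polynomial $F=|F_1|^2$ has the required properties. \qed

\section{Stability of the mode energies}

\subsection{The steepness inequality}

Let $\|\cdot\|$ be the Euclidean norm, and $\Pi_\Lambda$ the orthogonal projection on a real subspace $\Lambda$.

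\begin{lemma}\label{ineq}
Let $P$ be a real polynomial without terms of degree less than two, with $\mu(P|_\Lambda)\le N$ for all $\Lambda\ne0$. There are $C_0,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and suppose that the derivatives of $h-P$ of orders $2,\dots,2N+2$ are bounded by $\delta_0$ on $\|I\|\le2\delta$. Then for $\|I\|\le\delta$, every real subspace $\Lambda\ne0$ and $0<\varrho\le\delta$,
\begin{equation}\label{st}
\max_{0\le\eta\le\varrho}\ \min_{x\in\Lambda,\ \|x\|=\eta}\big\|\Pi_\Lambda(\nabla h(I+x)-\nabla h(I))\big\|>C_0\varrho^{2N}.
\end{equation}
\end{lemma}

\begin{proof}
By compactness it suffices to treat orthonormal frames of $\Lambda$ near a fixed frame of a subspace $\Lambda_0$. Let $v(x)$ be the vector in (\ref{st}), written in the frame. For small $\delta_0$, its Taylor polynomial of degree $2N$ is close to that of $v^0=\nabla(P|_{\Lambda_0})$.

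In the finite dimensional algebra $\mathcal R=\R[x]/\mathfrak m^{2N+1}$ there is a subspace $\mathcal W$ of dimension at most $N$ such that
$$(a_1,\dots,a_d,b)\longmapsto\sum_ia_iv_i^0+b,\qquad\mathcal R^d\times\mathcal W\to\mathcal R,$$
is onto, where $d=\dim\Lambda_0$. With $v$ in place of $v^0$ the map is still onto, with a uniformly bounded right inverse.

Decompose the $N+1$ elements $1,\|x\|^2,\dots,\|x\|^{2N}$ in this way. Their components in $\mathcal W$ satisfy a linear relation, whose coefficients $c_j$ we normalize by $\max_j|c_j|=1$. Taylor's formula then gives
$$\Big|\sum_{j=0}^Nc_j\|x\|^{2j}\Big|\le C\|v(x)\|+C\|x\|^{2N+1}$$
with $C$ uniform. By equivalence of norms on polynomials of degree at most $2N$, for $\varrho\le1$,
$$\max_{0\le\eta\le\varrho}\Big|\sum_jc_j\eta^{2j}\Big|\ge C_N^{-1}\max_j|c_j|\varrho^{2j}\ge C_N^{-1}\varrho^{2N}.$$
For small $\delta_0$ this dominates the term $C\varrho^{2N+1}$, which proves (\ref{st}).
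\end{proof}

We use the following case of the Nekhoroshev theorem of Bounemoura, Fayad and Niederman \cite[Theorem D of the arXiv version]{bfn}. It is valid also where some $I_k$ vanish. Write $\gamma_k=(x_k+iy_k)/\sqrt2$, and let $\mathcal U_r$ be the complex domain $\max_k(|x_k|^2+|y_k|^2)<r^2$.

\medskip
\noindent\textbf{Theorem \cite{bfn}.} \emph{Let $h(I)+g$ be real analytic on $\mathcal U_r$, with the Hamiltonian vector field of $g$ bounded there by $\varepsilon$. Let $h$ be analytic on the complex domain $\max_k|I_k|<r^2/2$, with gradient and Hessian bounded by $L$. At the real points of that domain, suppose that $\|\nabla h\|\ge1/L$ and that (\ref{st}) holds for all proper subspaces $\Lambda\ne0$ and $0<\varrho\le\delta$. Put $A=2n\sum_{j=0}^{n-1}(2N)^j$. There are $r_0,c',C'>0$, depending only on $n,L,C_0,N$, such that if}
$$r\le r_0,\qquad r\varepsilon\le c'\min(\delta^A,r^{2A}),$$
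\emph{then every real solution starting in $\mathcal U_{r/2}$ satisfies}
\begin{equation}\label{nekh}
\max_k|I_k(t)-I_k(0)|\le C'(r\varepsilon)^{1/A}\qquad\text{for }|t|\le\exp\big((r\varepsilon)^{-1/A}\big).
\end{equation}

\subsection{The size of the remainder}

The next estimate is of a standard type \cite{gdfgs}. We include a proof to track the dependence on the power. Define
$$|g|_R=\sum_{\alpha,\beta}(|\alpha|+|\beta|)\,|g_{\alpha\beta}|\,R^{|\alpha|+|\beta|-1},$$
which bounds the vector field of $g$ on the polydisc of radius $R$. Checking on monomials gives $|\{\chi,g\}|_{R-d}\le2|\chi|_R|g|_R/d$. Consequently the $j$-th term of the Lie series of $g$ has norm at most $(2e|\chi|_R/d)^j|g|_R$ at radius $R-d$.

\begin{lemma}\label{birk}
Let $K\ge2$, and suppose that there is no resonance of order at most $2K$. Let $\Omega_K$ be the maximum of $1$ and the numbers $|\nu\cdot\lambda|^{-1}$, $\nu\in\LL$, $0<|\nu|\le2K$. There are $c_1,C_1>0$, independent of $K$, with the following property. On the polydisc of radius $R_K=c_1(K\Omega_K)^{-1/2}$ there is a real analytic canonical map $\Phi$, preserving $M$, such that $|\Phi(\gamma)-\gamma|\le C_1|\gamma|^3$ and
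$$H\circ\Phi=\lambda\cdot I+\sum_{m=2}^Kh_m+g,\qquad\Big|\sum_{m=2}^Kh_m\Big|_{R_K}+|g|_{R_K}\le C_1R_K^3 .$$
All terms of $g$ have degree at least $2K+2$.
\end{lemma}

\begin{proof}
Write $R=R_K$. First normalize the quartic terms on a fixed polydisc. The Hamiltonian becomes $\lambda\cdot I+Z+Y+g$, where $Z=h_2$, $Y$ collects the degrees $6$ to $2K$, and $g$ is the rest. We have $|Z|_{2R}+|g|_{2R}\le CR^3$ and $|Y|_{2R}\le CR^5$.

Now perform $K$ steps, each losing $d=R/K$ in radius. In each step, add to $Z$ the part of $Y$ that depends only on $I$. Remove the other part with a generator $\chi$, which satisfies $|\chi|\le\Omega_K|Y|$. For small $c_1$ we have $2e|\chi|/d\le\frac12$. The newly created terms then have norm at most
$$C\,\frac{\Omega_K|Y|}{d}\,(|Z|+|g|+|Y|)\le CK\Omega_KR^2|Y|\le\tfrac12|Y| .$$
Those of degree at most $2K$ form the new $Y$, and the others are added to $g$.

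The corrections decrease geometrically, so $|Z|+|g|$ stays $O(R^3)$. The lowest degree in $Y$ rises by at least two at each step, so finally $Y=0$. The total displacement is $O(R^3+\Omega_KR^5)=O(R^3)$. Since $\Phi-{\rm id}$ starts at degree three, the Schwarz lemma gives the bound on $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $n=2$ take $F=w_{12}$. Conservation of $M$ and of $H=\lambda_1I_1+O(M^2)$ gives (\ref{stab}) for all times.

For $n\ge3$ take $N$ and $F$ from Theorem \ref{steep}. Put $r=4\sqrt M$ and $\delta=nr^2$. In case (i), fix $K\ge2N+2$ with $(K+1)/A>\max(2,\sigma)$. In case (ii), take $K=\lfloor c_2M^{-1/(\tau+1)}\rfloor$ with $c_2$ small. In both cases, for small $M$, we have $K\ge 2N+2$ and $4\delta\le R_K^2$. In particular $r\le R_K/e$.

Let $h=\lambda\cdot I+h_2+\dots+h_K$. By Lemma \ref{birk} at order $m$, the absolute values of the coefficients of $h_m$ sum to at most $C_1R_m^{4-2m}$. On the complex domain $\max_k|I_k|\le2\delta$, the derivatives of $h-\lambda\cdot I-P_w$ of order at most $2N+2$ are therefore bounded by
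$$C\delta\sum_{m=2N+3}^Km^{2N+2}R_m^{-4N-2}\,2^{-m}=O(\delta).$$
The constant is independent of $M$, because $K$ is fixed in case (i) and $R_m^{-1}$ grows at most polynomially in case (ii). So Lemma \ref{ineq} applies. Also $\nabla h=\lambda+O(\delta)$ with $\lambda\ne0$. The constants $L$ and $C_0$ in the Nekhoroshev theorem are thus independent of $M$.

The vector field of $g$ on $\mathcal U_r$ is at most $CR_K^3(r/R_K)^{2K+1}$. We can therefore take
$$r\varepsilon=CM^{K+1}\ \text{ in case (i)},\qquad r\varepsilon=Ce^{-2K}\ \text{ in case (ii)}.$$
For small $M$ the smallness conditions hold, $(r\varepsilon)^{1/A}\le M^2$, and the time in (\ref{nekh}) is at least $T(M)$.

The map $\Phi$ is a composition of flows preserving the real sphere of power $M$, and this sphere lies in $\mathcal U_{r/2}$. So (\ref{nekh}) applies to $\Phi^{-1}(\gamma(t))$ for every solution of power $M$. On the sphere, $\Phi$ changes each $I_k$ by $O(M^2)$. This proves (\ref{stab}).

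In case (i), the product of the excluded divisors is symmetric in the eigenvalues. It is thus a polynomial in $w$, and it is nonzero at $w^*$. Off its zeros, the normal form of fixed order and the bounds in Lemma \ref{birk} are locally uniform in $w$. Since Lemma \ref{ineq} allows small changes of $P$, the constants $C,M_0$ are locally uniform too.

It remains to prove the last assertion. By Lemma \ref{tree}(a) and Sard's theorem, the Jacobian of the coefficients of $q_w$ with respect to the weights of a spanning tree is a nonzero polynomial on $\R^E$. So $w\mapsto(\lambda_1,\dots,\lambda_{n-1})$ is a submersion off a closed null set. For each $\tau>n-2$, almost every vector of $\R^{n-1}$ is Diophantine with exponent $\tau$. Hence (ii) applies for almost every $w$ and all $\tau>n-2$. Choose $\tau$ with $\theta<1/(\tau+1)$. \qed

\section{A case study: a star and a triangle}

The tree studied in \cite{ac} is the star with four nodes. It shows why convexity cannot replace Theorem \ref{steep}. List the center first, and give the three edges the weights $1,\epsilon,\epsilon^2$. As $\epsilon\to0$, the nonconstant modes tend to
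$$z_1=\frac{(1,1,1,-3)}{\sqrt{12}},\qquad z_2=\frac{(1,1,-2,0)}{\sqrt6},\qquad z_3=\frac{(1,-1,0,0)}{\sqrt2}.$$
The plane $\{\sum_k\xi_k=0,\ \lambda\cdot\xi=0\}$ tends to $\{\sum_k\xi_k=0,\ \xi_3=0\}$. In the limit, (\ref{h2}) gives
$$h_2(e_1-e_0)=-\tfrac1{12},\qquad h_2(e_1-e_2)=\tfrac38 .$$
So $h_2$ is indefinite on this plane for an open set of positive weights. There the normal form is not quasi-convex, even at fixed power. Theorem \ref{main} still applies to almost all of these weights.

Some weights with distinct eigenvalues do have to be excluded. Take the triangle with $w_{12}=8$, $w_{13}=23$ and $w_{23}=32$, which has no symmetry. Its eigenvalues are $0,-42,-84$, with
$$z_1=\frac{(5,-4,-1)}{\sqrt{42}},\qquad z_2=\frac{(1,2,-3)}{\sqrt{14}}.$$
Since $2\lambda_1=\lambda_0+\lambda_2$, the averaged quartic Hamiltonian is
$$h_2(I)+\kappa(\gamma_1^2\bar\gamma_0\bar\gamma_2+\bar\gamma_1^2\gamma_0\gamma_2),\qquad\kappa=\sum_jz_0(j)z_1(j)^2z_2(j)=\frac{54}{42^{3/2}} .$$
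Set $\gamma_k=\sqrt M\,e^{-i\lambda_kt}\beta_k$. By first order averaging, $\beta$ follows the flow of this Hamiltonian in the slow time $Mt$, with error $O(M)$ on bounded slow intervals. Start from $\beta=(1,1,0)/\sqrt2$. The slow derivative of $\beta_2$ in the averaged flow is then $-i\kappa/2^{3/2}\ne0$. So mode 2 acquires a fixed fraction of the power in a time of order $1/M$, and (\ref{stab}) fails.

Finally, consider the coherence factor $\mathcal C=|\sum_ju_j|/\sum_j|u_j|$ used in \cite{ac}. On any graph, the combined intensity is $|\sum_ju_j|^2=nI_0$, and $(\sum_j|u_j|)^2\le nM$. Under the hypotheses of Theorem \ref{main}, we therefore have
$$\mathcal C(t)^2\ge\frac{I_0(0)}M-CM\qquad\text{for }|t|\le T(M).$$
An array prepared with most of its power in the in-phase mode stays coherent over this whole interval, however the rest of the power is distributed.

\section{Conclusions}

For every connected array and almost every choice of couplings, the distribution of a weak field among the eigenmodes persists for doubly exponential times. Outside an algebraic hypersurface it persists for exponential times, uniformly under small errors in the couplings. This corrects the hypothesis of \cite{ac} and extends the prediction made there far beyond the range of averaging. It also gives the stability of \cite{bfn} for a prescribed nonlinearity, in any number of degrees of freedom.

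The argument does not give explicit values for $N$ or $F$, and the threshold $M_0$ depends on the array. Deciding whether one specified set of couplings is exceptional, and obtaining bounds uniform in the number of fibers, are not addressed here.

\end{document}
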